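\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathsf{U}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\cofix}{\mathsf{cofix}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\corec}{\mathsf{corec}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tbl}{\operatorname{tab}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pt}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
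\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Rule}[3]{\dfrac{#2}{#3}\,\text{\footnotesize(#1)}}

\title{Strong Normalisation for Dependent Inductive and Coinductive Types
with Universes and Impredicativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basold and Geuvers proved subject reduction and strong normalisation for a type
theory whose only type formers are dependent inductive and coinductive types.
That theory has no induction principle, no polymorphism and no universes.
We prove both properties, together with confluence and canonicity, for an
extension with dependent and large elimination, a cumulative hierarchy of
universes and an impredicative universe. Inductive and coinductive families may
be interleaved freely in every universe. The impredicative universe contains
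families with large elimination, among them equality and accessibility.
It follows that the calculus of inductive constructions, presented with
eliminators and with all its universes, is strongly normalising.

The proof takes place in ZFC with one inaccessible cardinal for each predicative
universe that the given derivation needs to be closed under the type formers.
The original calculus needs none.
\end{abstract}

\section{Introduction}

Basold and Geuvers~\cite{BG} showed that inductive and coinductive families
suffice as the type formers of a dependent type theory; even the function space
is coinductive. Their main theorem is that well-typed terms are strongly
normalising. They leave confluence, induction, universes and predicative
polymorphism as future work. In this paper we treat all four, and we allow
polymorphism to be impredicative.

Why does this need a new proof? Once terms compute types, saturated sets can no
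longer be assigned by recursion on types. The usual remedy gives each term a
set-theoretic value, and handles impredicativity by giving all proofs the same
value. In a normalisation model, however, every proposition is inhabited by
variables. If all proofs have the same value, then recursion on an accessibility
proof for the total relation asks for a number $n$ with $n=n+1$. Moreover,
conversion is untyped, whereas set-theoretic functions validate $\beta$-reduction
only for arguments in their domain, see~\cite{MiW}.

We address both problems with an untyped graph model in which a value may depend
on the \emph{conversion class} of a proof. The model validates conversion on all
pre-terms, and it interprets recursion and corecursion before anything is known
about termination. Its values are too large to be collected into universes, but
we show that each element of a type has a small canonical part, its \emph{core}.
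Propositions are the types whose cores are all empty.

\paragraph{Contributions}
We define the extended calculus and prove confluence
(Theorem~\ref{thm:cr}), subject reduction (Theorem~\ref{thm:sr}) and, as our main
result, strong normalisation (Theorem~\ref{thm:sn}). The last assumes finitely
many inaccessible cardinals, their number depending on the derivation. It yields
canonicity, and strong normalisation of the calculus of inductive constructions
(CIC) with universes and large elimination of accessibility. Without any cardinal
assumption it yields the theorem of~\cite{BG}. We also derive an induction
principle for every inductive type, however it is nested. Finally, we show that
the reduction relation of~\cite{BG} is not confluent when read literally, and that
it becomes confluent when its test on indices is dropped.

\paragraph{Related Work}
The closest work is Basold's thesis~\cite{Bas}, which adds dependent iteration to
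the calculus of~\cite{BG}, but no universes. Strong normalisation is known for an
impredicative universe below a cumulative hierarchy without inductive
types~\cite{Luo}, for inductive types with large elimination without the
hierarchy~\cite{Wer,Alt}, and for the hierarchy with inductive types outside the
impredicative universe~\cite{Gog}. Barras~\cite{Bar} constructs normalisation
models for fragments of CIC, Sacchini~\cite{Sac} treats streams, and
Abel~\cite{Abel} treats mixed types without dependency. For CIC with universes,
Timany and Sozeau~\cite{TS} prove consistency from inaccessible cardinals, while
the verified type checker of~\cite{Soz} assumes normalisation.
Coquand~\cite{Coq2} proves normalisation for a hierarchy with proof-irrelevant
propositions; accessibility among such propositions makes type checking
undecidable, see~\cite{Fel}. We know of no earlier normalisation proof that
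combines the hierarchy with large elimination of accessibility from an
impredicative universe, even without coinductive types.

Several ingredients are borrowed. Our recursion rules follow Mendler~\cite{Men},
and approximations are kept out of terms as sizes are in~\cite{BGP}.
We use Girard's candidates~\cite{GLT}, paired with values as in
$\Lambda$-sets~\cite{Alt,MW}. Values that depend on terms occur in proof-relevant
logical predicates~\cite{Coq1}. The encoding of functions by traces is that of
Aczel~\cite{Acz}, and it was used for final coalgebras by Paulson~\cite{Pau}.
Continuity at large cardinals appears in~\cite{BeG}. Coquand and
Spiwack~\cite{CS} interpret types as predicates on an untyped domain with a
default value for variables, and~\cite{CCF} use a domain model to prove
injectivity of type formers.

\paragraph{Outline}
Section~\ref{sec:pre} gives the raw syntax and Section~\ref{sec:typed} the typing
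rules. Section~\ref{sec:ex} contains examples and the embeddings of other calculi.
Section~\ref{sec:meta} establishes subject reduction and strong normalisation;
its lemmas are proved in the appendices. Section~\ref{sec:concl} states what
remains open.

\section{Pre-Types and Pre-Terms}\label{sec:pre}

We use term variables $x,y,z,f,Z,\dots$ and type constructor variables $X,Y$.
A \emph{telescope} is a list $x_1:A_1,\dots,x_m:A_m$ in which the $A_j$ are
pre-terms.

\begin{definition}[Raw Syntax]
Pre-terms, pre-types, fixed points and branch lists are given by
\begin{align*}
M,N,L,A,B,C &::= x\mid \U_i\mid F(\vec N)\mid \alpha_k(\vec L)\mid \xi_k(\vec L;M)
 \mid \fix(G;\vec N;M)\mid \cofix(G;\vec N)\\
P,Q &::= A\mid X(\vec N)\mid F(\vec N)\\
F &::= \rho X{:}(\Xi;\Delta).\,(\Gamma_k;\sigma_k;\vec P_k)_{1\le k\le n}
 \qquad(\rho\in\{\mu,\bar\mu,\nu\},\ n\ge0)\\
G &::= (f,\vec a,\vec y_k.\,g_k)_{1\le k\le n}.
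\end{align*}
In the first line $F$ must have no free type constructor variable. Thus a
pre-type is a pre-term exactly if it has no such variable. The $g_k$ are
pre-terms, and $\vec a$ is as long as the accompanying $\vec N$.

In $F$, the telescope $\Xi$ of \emph{parameters} binds in everything after it.
The telescope $\Delta$ lists the \emph{indices}, and $\sigma_k$ is a list of
pre-terms of the same length. The telescope $\Gamma_k$ binds in $\sigma_k$ and in
the \emph{bodies} $\vec P_k=P_{k1},\dots,P_{kr}$, and $X$ is bound in the bodies.
Both $F$ and $X$ take one argument for each entry of $\Xi\Delta$.
If $\rho=\nu$, then $F$ is \emph{coinductive} and each clause has exactly one body
$P_k$. Otherwise $F$ is \emph{inductive}.
\end{definition}

The grammar enforces strict positivity. Parameters need not be uniform, since $X$
may be applied to any arguments. The binder $\bar\mu$ will form inductive
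propositions with large constructor arguments.

Given $F$, we write $\vec p$, $\vec x$ and $\vec w$ for the variables of $\Xi$,
$\Xi\Delta$ and $\Gamma_k$, and put $\tau_k=(\vec p,\sigma_k)$. Substitution is
written $M[\vec N]$ if the variables are clear. A \emph{family} $C$ is a pre-term
abstracted over $\vec x$, and $P[C]$ replaces each $X(\vec N)$ in $P$ by the
instance $C(\vec N)$. We write $\Gamma_k[C]$ for the telescope
$\Gamma_k,u_1:P_{k1}[C],\dots,u_r:P_{kr}[C]$. As in~\cite{BG}, functions are
defined. With $X$ and $f$ fresh, we put
\[
\Pi y{:}A.P=\bigl(\nu X{:}(;).(y{:}A;\,;P)\bigr)(),\qquad
\lambda y.M=\cofix((f,y.\,M);\,),\qquad M\,N=\xi_1(N;M).
\]

\begin{definition}[Reduction]
Put $\fix_G=\lambda\vec a\,z.\,\fix(G;\vec a;z)$ and
$\cofix_G=\lambda\vec a.\,\cofix(G;\vec a)$. Reduction $\to$ is the closure under
all contexts of the contractions
\begin{align*}
\fix(G;\vec N;\alpha_k(\vec L))&\to g_k[\fix_G/f,\ \vec N/\vec a,\ \vec L/\vec y_k],\\
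\xi_k(\vec L;\cofix(G;\vec N))&\to g_k[\cofix_G/f,\ \vec N/\vec a,\ \vec L/\vec y_k],
\end{align*}
where $k\le n$ and $\vec L$ is as long as $\vec y_k$. We write $\simeq$ for
convertibility, $[M]$ for the $\simeq$-class of $M$, and $\SN$ for the set of
strongly normalising pre-terms. A \emph{reduct} is reached in zero or more steps.
\end{definition}

\begin{theorem}[Confluence]\label{thm:cr}
Reduction is confluent on pre-terms and pre-types.
\end{theorem}
\begin{proof}
Regard $F(\vec N)$ as a function symbol applied to abstractions of its maximal
proper subexpressions that are pre-terms. The contractions then form a combinatory
reduction system. It is left-linear, and it has no overlaps because no left-hand
side is headed by $\alpha_k$ or $\cofix$. Every such system is
confluent~\cite{KOR}. A pre-type with a free type constructor variable keeps its
shape under reduction, and its components reduce independently.
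\end{proof}

\section{Typed Syntax}\label{sec:typed}

The universe $\U_0$ is impredicative and $\U_1,\U_2,\dots$ are predicative.
Besides ordinary entries $x:A$, a context may contain \emph{approximations}
$Z\lhd_jF$. Such an entry declares a term variable $Z:\Pi\Xi\Delta.\U_j$, which
stands for a stage in the iteration that produces $F$. We use $F$ and $Z$ as the
families $F(\vec x)$ and $Z\,\vec x$.

\begin{definition}[Subtyping]
Relative to a context $\Gamma$, the relation $P\le Q$ on pre-types is generated
by the following clauses.
\begin{enumerate}
\item[(S1)] $P\simeq Q$.
\item[(S2)] $P\simeq\U_i$ and $Q\simeq\U_j$ with $i\le j$.
\item[(S3)] $P\simeq F(\vec N)$ and $Q\simeq F'(\vec N)$, where $F$ and $F'$
 differ only in their bodies and $P_{kl}\le P'_{kl}$ for all $k,l$.
\item[(S4)] $P\simeq Z\,\vec N$ and $F(\vec N)\le Q$, where $Z\lhd_jF$ is in
 $\Gamma$ and $F$ is inductive.
\item[(S5)] $Q\simeq Z\,\vec N$ and $P\le F(\vec N)$, where $Z\lhd_jF$ is in
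 $\Gamma$ and $F$ is coinductive.
\end{enumerate}
\end{definition}

For a telescope $\Sigma$ with types $B_j$, the notation
$\Gamma\vdash\vec N:\Sigma$ stands for the premises $\vdash\Gamma$ and
$\Gamma\vdash N_j:B_j[N_1,\dots,N_{j-1}]$. The next two definitions are
simultaneous.

\begin{definition}[Well-formed Contexts and Types]
Let $\Theta$ range over lists of declarations $X:\Xi\Delta::i$, where $i$ is a
level.
\begin{gather*}
\dfrac{}{\vdash\emptyset}\qquad
\dfrac{\Gamma\vdash A:\U_i}{\vdash\Gamma,x:A}\qquad
\dfrac{\Gamma\vdash F:\U_j\quad\Gamma\vdash\Pi\Xi\Delta.\U_j:\U_l}
 {\vdash\Gamma,Z\lhd_jF}\\[8pt]
\Rule{P-Leaf}{\Gamma\vdash A:\U_j}{\Theta\mid\Gamma\vdash A:\U_j}\qquad
\Rule{P-Var}{(X:\Xi\Delta::i)\in\Theta\quad\Gamma\vdash\vec N:\Xi\Delta\quad i\le j}
 {\Theta\mid\Gamma\vdash X(\vec N):\U_j}\\[8pt]
\Rule{P-Fix}{\Theta\mid\Gamma\vdash F::i\quad\Gamma\vdash\vec N:\Xi\Delta\quad i\le j
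 \quad F(\vec N)\text{ is not a pre-term}}
 {\Theta\mid\Gamma\vdash F(\vec N):\U_j}\\[8pt]
\Rule{FP}{\vdash\Gamma,\Xi,\Delta\quad\Gamma,\Xi,\Gamma_k\vdash\sigma_k:\Delta\quad
 \Theta,X:\Xi\Delta::i\mid\Gamma,\Xi,\Gamma_k\vdash P_{kl}:\U_j\quad(\text{all }k,l)}
 {\Theta\mid\Gamma\vdash F::i}\\[8pt]
\Rule{Close}{\emptyset\mid\Gamma\vdash F::i\quad i\le j}{\Gamma\vdash F:\U_j}\qquad
\Rule{Ty}{\Gamma\vdash F:\U_j\quad\Gamma\vdash\vec N:\Xi\Delta}
 {\Gamma\vdash F(\vec N):\U_j}
\end{gather*}
In (FP) we require $i=0$ if $\rho=\bar\mu$, and $j=i$ otherwise. If $\rho=\mu$, or
if $\rho=\nu$ and $i\ge1$, there are further premises: every type in every
$\Gamma_k$ has type $\U_i$ in the context that precedes it.
An instance of (Close) with $i=j\ge1$ is called \emph{tight at level $i$}.
\end{definition}

Tight instances express that a predicative universe is closed under the type
formers. Note that the levels of parameters and indices are never restricted.

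\begin{definition}[Well-formed Terms]
In the last four rules, $\Gamma\vdash F:\U_j$ is an additional premise.
$F$ is inductive in the (Ind) rules and coinductive in the (Coind) rules.
\begin{gather*}
\Rule{Sort}{\vdash\Gamma}{\Gamma\vdash\U_i:\U_{i+1}}\qquad
\Rule{Var}{\vdash\Gamma\quad\Gamma\text{ declares }x:A}{\Gamma\vdash x:A}\\[8pt]
\Rule{Sub}{\Gamma\vdash M:A\quad\Gamma\vdash B:\U_i\quad A\le B}{\Gamma\vdash M:B}\\[8pt]
\Rule{Ind-I}{\Gamma\vdash\vec N,\vec L:\Xi,\Gamma_k[F]}
 {\Gamma\vdash\alpha_k(\vec L):F(\tau_k[\vec N,\vec L])}\quad
\Rule{Coind-E}{\Gamma\vdash\vec N,\vec L:\Xi,\Gamma_k\quad
 \Gamma\vdash M:F(\tau_k[\vec N,\vec L])}
 {\Gamma\vdash\xi_k(\vec L;M):P_k[F][\vec N,\vec L]}\\[8pt]
\Rule{Ind-E}{\begin{gathered}
 \Gamma,\Xi,\Delta,z:F(\vec x)\vdash C:\U_i\qquad
 \Gamma\vdash\vec N,M:\Xi,\Delta,z:F(\vec x)\\
 \Gamma,\ Z\lhd_jF,\ f:\Pi\Xi\Delta(z{:}Z\,\vec x).C,\ \Xi,\ \Gamma_k[Z]
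 \vdash g_k:C[\tau_k,\alpha_k(\vec w,\vec u)]\quad(\text{all }k)
 \end{gathered}}
 {\Gamma\vdash\fix\bigl((f,\vec x,\vec w\vec u.\,g_k)_k;\vec N;M\bigr):C[\vec N,M]}\\[8pt]
\Rule{Coind-I}{\begin{gathered}
 \vdash\Gamma,\Xi,\Delta,\Sigma\qquad\Gamma\vdash\vec N,\vec M:\Xi\Delta,\Sigma\\
 \Gamma,\ Z\lhd_jF,\ f:\Pi\Xi\Delta\Sigma.\,Z\,\vec x,\ \Xi,\ \Gamma_k,\ \Sigma[\tau_k]
 \vdash g_k:P_k[Z]\quad(\text{all }k)
 \end{gathered}}
 {\Gamma\vdash\cofix\bigl((f,\vec x\vec z,\vec w.\,g_k)_k;\vec N,\vec M\bigr):F(\vec N)}
\end{gather*}
Here $\vec z$ lists the variables of the \emph{seed} telescope $\Sigma$.
The variable $Z$ must not be free in any $g_k$, and (Ind-E) requires $i=0$ if
$\rho=\bar\mu$. The variables of $\Delta$ are not in scope in the $g_k$.
\end{definition}

\section{Examples}\label{sec:ex}

In this section we freely use the structural properties of
Lemmas~\ref{lem:sub} and~\ref{lem:struct}. We omit the binders of branch lists.

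\begin{example}[Basic Types]
The usual rules for $\Pi$, $\lambda$ and application are derivable, and
$(\lambda y.M)N\to M[N/y]$. We have $\Pi y{:}A.B:\U_0$ whenever $B:\U_0$, and
$\Pi y{:}A.B:\U_i$ whenever $A,B:\U_i$. The fixed points without clauses give the
empty type $\bot$ (for $\mu$) and the unit type $\top$ (for $\nu$), with
$\langle\rangle=\cofix(;)$. For $A$ in any universe, $\U_0$ contains
\[
\mathsf{Eq}_a=\mu X{:}(;y{:}A).(;a;),\qquad
\mathsf{Acc}_R=\mu X{:}(x{:}A;).(;;\Pi y{:}A.\,\Pi r{:}R\,y\,x.\,X(y)),
\]
and both can be eliminated into every universe. The existential quantifier
$\bar\mu X{:}(;).(x{:}A,y{:}B;;)$ can be eliminated only into $\U_0$.
\end{example}

\begin{example}[Recursion and Corecursion]\label{ex:rec}
Let $\varphi$ assign abstractions $\varphi_X(\vec x,z)$ to some type constructor
variables. We define the \emph{action} $\widehat P(\varphi;M)$ together with
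\begin{align*}
\rec_F(\vec g)(\vec N,M)&=\fix\bigl((g_k[\widehat P_{kl}(X{\mapsto}f;u_l)/u_l]_l)_k;\vec N;M\bigr),\\
\corec_F(\vec g)(\vec N,M)&=\cofix\bigl((\widehat P_k(X{\mapsto}f;g_k))_k;\vec N,M\bigr),
\end{align*}
where the latter has a single seed $z$. If no variable in the domain of $\varphi$
is free in $P$, then $\widehat P(\varphi;M)=M$. Otherwise it is
$\varphi_X(\vec N,M)$ for $P=X(\vec N)$. For $P=F(\vec N)$ it is
\[
\rec_F\bigl(\alpha_k(\vec w,(\widehat P_{kl}(\varphi';u_l))_l)\bigr)_k(\vec N,M)
\quad\text{or}\quad
\corec_F\bigl(\widehat P_k(\varphi';\xi_k(\vec w;z))\bigr)_k(\vec N,M),
\]
according as $F$ is inductive or coinductive. Here $\varphi'$ extends $\varphi$ by
$X\mapsto\id$ for the variable $X$ bound by $F$. The terms $\rec_F$ and $\corec_F$
do not change when families are substituted for the free type constructor
variables of $F$.

Two facts follow by simultaneous induction on the nesting depth of fixed points
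that have free type constructor variables. First, if each $\varphi_X$ maps $A_X$
to $B_X$, then $\widehat P(\varphi;-)$ maps $P[\vec A]$ to $P[\vec B]$. For
$P=F(\vec N)$ this is recursion from $F[\vec A]$ into $F[\vec B]$, or corecursion
with seeds in $F[\vec A]$. Second, $\rec_F(\vec g)$ maps $F$ to $C$ if
$\Xi,\Gamma_k[C]\vdash g_k:C(\tau_k)$, with $C$ in $\U_0$ for $\bar\mu$, and
$\corec_F(\vec g)$ maps $C$ to $F$ if
$\Xi,\Gamma_k,z:C(\tau_k)\vdash g_k:P_k[C]$. Indeed, $f$ maps $Z$ to $C$,
respectively $C$ to $Z$, and the first fact applies to the bodies.
\end{example}

These are the schemes of~\cite{BG}. In comparing with that calculus, we regard
its closed type superscripts as part of the symbols. As in its examples, we take
the action of a type to be the identity when no variable acted upon occurs in it.
A \emph{simulation} is a translation that preserves typing and maps each reduction
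step to at least one step.

\begin{proposition}\label{prop:bg}
The fully instantiated terms of the calculus of~\cite{BG} have a simulation in
ours, by derivations without tight instances.
\end{proposition}
\begin{proof}
Contract the parameter redexes in types, take every $\Xi$ empty, and form all
types in $\U_0$. Translate the unit type by $\top$, constructors and destructors
by themselves, and the two schemes by Example~\ref{ex:rec}. This commutes with
substitution and with the action of types. A contraction becomes a contraction
followed by the $\beta$-steps that apply $\fix_G$ or $\cofix_G$ to its arguments.
Every immediate subterm survives in the translation, up to a substitution, so
steps inside subterms are simulated too. Hence conversion is preserved, and typing
is preserved by Example~\ref{ex:rec}. Outside $\U_0$ we only need universes and
the types $\Pi\Delta.\U_0$ of approximations. Each product in the latter can be
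placed one level above its codomain, which avoids tight instances.
\end{proof}

\begin{remark}[Confluence of the Original Calculus]
A contraction in~\cite{BG} requires the index argument to be the instance of
$\sigma_k$ at the arguments of the constructor or destructor. Read syntactically,
this test destroys confluence. Let $c(x)$ be the case distinction on a Boolean $x$
with both branches $\mathsf{tt}$. Let $F$ be the inductive family over the
Booleans with one clause, $\Gamma_1=(x:\mathsf{Bool})$, $\sigma_1=c(x)$ and body
$\top$. The well-typed term
$\rec_F(\langle\rangle)(c(\mathsf{tt}),\alpha_1(\mathsf{tt},\langle\rangle))$
contracts to $\langle\rangle$. It also reduces to
$\rec_F(\langle\rangle)(\mathsf{tt},\alpha_1(\mathsf{tt},\langle\rangle))$, which
fails the test and is normal. Without the test, the rules are left-linear and have
no overlaps, so they are confluent as in Theorem~\ref{thm:cr}.
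Proposition~\ref{prop:bg} holds with or without the test.
\end{remark}

\begin{example}[Induction]\label{ex:ind}
In~\cite{BG} it is proposed to state induction by lifting types to predicates;
see also~\cite{HJ,Bas}. We derive this principle. Suppose each free variable $X$
of $P$ has a family $A_X$. The lifting $P^\circ(M)$ uses variables $X^\circ$ with
an extra index $z:A_X(\vec x)$. It is $\top$ if $P$ is a pre-term, and otherwise
$X^\circ(\vec N,M)$ or $F^\circ(\vec N,M)$. In the last case we put
$A_X=F[\vec A]$ for the variable bound by $F$, and $F^\circ$ binds $X^\circ$ with
the same $\rho$. Its clauses are, for inductive and coinductive $F$ respectively,
\[
\bigl(\Gamma_k,\vec u:\vec P_k[\vec A];\ \sigma_k,\alpha_k(\vec w,\vec u);\ (P_{kl}^\circ(u_l))_l\bigr),
\qquad
\bigl(\Gamma_k,z:A_X(\tau_k);\ \sigma_k,z;\ P_k^\circ(\xi_k(\vec w;z))\bigr).
\]
Let $A'_X\le A_X$ pointwise, and let $\varphi_X(\vec x,z):C_X(\vec x,z)$ for
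$z:A'_X(\vec x)$. By recursion on $P$ we define
$\all_P(\varphi;M):P^\circ(M)[\vec C]$ for $M:P[\vec A']$. It is $\langle\rangle$
for a pre-term and $\varphi_X(\vec N,M)$ for $X(\vec N)$. For inductive
$F(\vec N)$ it is
\[
\fix\bigl((\alpha_k(\vec w,\vec u,(\all_{P_{kl}}(\varphi,X{\mapsto}f;u_l))_l))_k;\vec N;M\bigr),
\]
typed by taking for $A'_X$ the approximation $Z\le F[\vec A']\le A_X$.
For coinductive $F(\vec N)$, put $A'_X=F[\vec A']$ and use the seed
$s:W_{\vec x}(z)$, where
$W_{\vec x}=\mu Y{:}(;z{:}A_X(\vec x)).(z'{:}A'_X(\vec x);z';)$. The term is
\[
\cofix\bigl((\fix(\all_{P_k}(\varphi,X{\mapsto}\psi;\xi_k(\vec w;z'));z;s))_k;\vec N,M,\alpha_1(M)\bigr),
\]
where $\psi(\vec x,z)=f\,\vec x\,z\,\alpha_1(z)$ for the $f$ bound by $\cofix$, and
$C_X$ is the approximation of $F^\circ[\vec C]$. The inner $\fix$ eliminates $s$
and thereby replaces $z$ by $z':A'_X(\tau_k)$.

Now let $F$ be inductive and $C$ a motive as in (Ind-E). Suppose that
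$g_k:C[\tau_k,\alpha_k(\vec w,\vec u)]$ in the context $\Xi,\Gamma_k[F]$ with the
induction hypotheses $h_l:P_{kl}^\circ(u_l)[C]$. Then
\[
\fix\bigl((g_k[\all_{P_{kl}}(X{\mapsto}f;u_l)/h_l]_l)_k;\vec N;M\bigr):C[\vec N,M].
\]
The side condition on $Z$ holds because the terms $\all_P$ do not mention the
families $A'_X$. If all the given types are in $\U_0$, no tight instance is needed.
\end{example}

We now fix what we mean by CIC. It is Luo's calculus ECC~\cite{Luo} without
primitive $\Sigma$-types, with $\mathsf{Prop}=\U_0$ and
$\mathsf{Type}_i=\U_{i+1}$. So it has annotated abstractions, untyped conversion,
and cumulativity that is covariant in the codomain of $\Pi$. To this we add, in
the style of~\cite{PM}, successive well-typed declarations
\[
I:\Pi\Upsilon\Xi\Delta.\,\U_i,\qquad
c_k:\Pi\Upsilon\Xi\Gamma_k\,(u_l:\Pi\Psi_{kl}.\,I\,\vec q\,\vec t_{kl})_l.\ I\,\vec q\,\tau_k.
\]
Here $\vec q$ lists the variables of $\Upsilon$, and $I$ and the $u_l$ occur only
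where shown. If $i\ge1$, the types in $\Gamma_k$ and $\Psi_{kl}$ lie in $\U_i$.
The eliminator $\elim(\vec q,C,\vec g,\vec N,M):C\,\vec N\,M$ has the usual
dependent typing. Its motive may have values in any universe if $i\ge1$ or if all
types in all $\Gamma_k$ lie in $\U_0$, and otherwise only in $\U_0$. This includes
singleton elimination. With $\vec s$ the variables of $\Psi_{kl}$, its reduction
consists of all instances of
\[
\elim(\vec q,C,\vec g,\vec p\,\vec\imath,\ c_k\,\vec q\,'\vec p\,'\vec w\,\vec u)\to
g_k\,\vec p\,\vec w\,\vec u\ \bigl(\lambda\Psi_{kl}.\,\elim(\vec q,C,\vec g,\vec t_{kl},u_l\,\vec s)\bigr)_l .
\]

\begin{proposition}\label{prop:cic}
CIC has a simulation in our calculus.
\end{proposition}
\begin{proof}
Let $K(\vec A;M)=(\lambda\vec b.M)\vec A$ with $\vec b$ fresh. This term retains
$\vec A$ and reduces to $M$. Translate $\lambda x{:}A.M$ by $K(A;\lambda x.M)$, and
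universes, products and applications by themselves. For a declaration, let $F$
have the clauses $(\Gamma_k;\sigma_k;(\Pi\Psi_{kl}.X(\vec t_{kl}))_l)$, with binder
$\mu$ if all motives are allowed and $\bar\mu$ otherwise. Translate $I$ by
$\lambda\vec q\,\vec x.F(\vec x)$, $c_k$ by
$\lambda\vec q\,\vec p\,\vec w\,\vec u.\,\alpha_k(\vec w,\vec u)$, and the
eliminator by $K(\vec q,C;\fix(G;\vec N;M))$. The $k$th branch of $G$ is the
translation of the right-hand side above, with
$K(\vec q,C;f\,\vec t_{kl}\,(u_l\,\vec s))$ in place of each recursive call.

The translation commutes with substitution and retains every subterm. An
eliminator redex is simulated by removing the outer $K$, evaluating the
constructor, contracting $\fix$, and applying $\fix_G$ to its arguments.
A $\beta$-redex is simulated in two steps. So conversion is preserved, and
cumulativity is preserved by (S1)--(S3) and transitivity. The branches are well
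typed because $u_l:\Pi\Psi_{kl}.Z\,\vec t_{kl}$, which is a subtype of
$\Pi\Psi_{kl}.F(\vec t_{kl})$. The other typing rules translate directly.
\end{proof}

\section{Meta Properties}\label{sec:meta}

\subsection{Subject Reduction}

The following two lemmas are proved in Appendix~\ref{app:meta}.

\begin{lemma}[Subtyping]\label{lem:sub}\leavevmode
\begin{enumerate}
\item[(a)] The relation $\le$ is transitive. It is stable under substitution for
ordinary variables, and under replacing an approximation $Z\lhd_jF$ by
$\lambda\vec x.F(\vec x)$.
\item[(b)] If $P\le Q$ and $C(\vec N)\le C'(\vec N)$ for all $\vec N$, then
$P[C]\le Q[C']$.
\item[(c)] Let $F(\vec N)\le F'(\vec N')$ be pre-terms. Then
$\vec N\simeq\vec N'$, the fixed points agree up to conversion outside their
bodies, and $P_{kl}[F]\le P'_{kl}[F']$. No universe is below $F'(\vec N')$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Structural Rules]\label{lem:struct}
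Weakening, substitution and conversion of contexts are admissible, including the
substitution of $\lambda\vec x.F(\vec x)$ for $Z\lhd_jF$.
Let $\Theta\mid\Gamma\vdash P:\U_j$. Substituting well-typed families for $\Theta$
in $P$ gives a type in some universe, and in $\U_j$ if the families have the
declared levels. If $\Gamma\vdash M:A$, then $\Gamma\vdash A:\U_i$ for some $i$.
\end{lemma}

\begin{theorem}[Subject Reduction]\label{thm:sr}
If $\Gamma\vdash M:A$ and $M\to M'$, then $\Gamma\vdash M':A$.
\end{theorem}
\begin{proof}
We use induction on derivations, for terms, pre-types and fixed points together.
A step inside a component changes the types of later components, and of the
conclusion, only up to conversion. So the induction hypothesis,
Lemma~\ref{lem:struct} and (Sub) apply. The condition on $Z$ survives because
reduction creates no free variables. It remains to treat the contractions.

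Let $\fix(G;\vec N;\alpha_k(\vec L))$ be typed by (Ind-E) for $F$, and let
$\vec N_0$ be the parameter part of $\vec N$. By transitivity, the constructor was
typed by (Ind-I) for some $F'$, with a type below $F(\vec N)$.
Lemma~\ref{lem:sub}(c) and (Sub) give
$\Gamma\vdash\vec N_0,\vec L:\Xi,\Gamma_k[F]$ and
$\vec N\simeq\tau_k[\vec N_0,\vec L]$. In the premise for $g_k$, substitute
$\lambda\vec x.F(\vec x)$ for $Z$; this leaves $g_k$ unchanged. By (Ind-E),
$\fix_G$ has the resulting type of $f$. Substituting $\fix_G,\vec N_0,\vec L$ gives
the contractum a type convertible to $C[\vec N,\alpha_k(\vec L)]$.

Let $\xi_k(\vec L;\cofix(G;\vec N,\vec M))$ be typed by (Coind-E) for $F'$, with
the $\cofix$ typed by (Coind-I) for $F$. In the same way we get
$\vec N\simeq\tau_k[\vec N_0,\vec L]$ and
$\Gamma\vdash\vec N_0,\vec L,\vec M:\Xi,\Gamma_k,\Sigma[\tau_k]$. The corresponding
substitutions give the contractum the type
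$P_k[F][\vec N_0,\vec L]\le P'_k[F'][\vec N_0,\vec L]$, and (Sub) applies.
\end{proof}

\subsection{Strong Normalisation}

Fix a derivation that has tight instances at $n$ different levels, and assume
that there are $n$ inaccessible cardinals. Put $\kappa_0=\aleph_0$. For $i\ge1$,
let $\kappa_i$ be the least inaccessible above $\kappa_{i-1}$ if $i$ is one of these
levels, and $(2^{\kappa_{i-1}})^+$ otherwise. Then $\kappa_i$ is regular and
$2^{\kappa_{i-1}}<\kappa_i$. Let $\kappa=\sup_i\kappa_i$, and let $H_i$ consist of
the sets whose transitive closure has size below $\kappa_i$. A set is \emph{small}
if it lies in some $H_i$. Pre-terms are coded as hereditarily finite sets.

We first define values, then semantic types and their fixed points, and then the
interpretation of pre-terms. The lemmas are proved in Appendix~\ref{app:sn}.

\begin{definition}[Tokens and Values]
\emph{Tokens} are generated inductively. There is a \emph{type token} $\code B$
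for each small set $B$, and a token $(\ell,t)$ for each token $t$ and label $\ell$.
A \emph{label} is a pair $(k,e)$ of a number and a finite tuple of points.
A \emph{point} $e_0$ is a pair of a class $[M]$ and a set $\val e_0$ of at most
$\kappa$ tokens. We write $j$ for the label $(j,())$, and for a set $v$ of tokens
we put
\[
v\cdot\ell=\{t\mid(\ell,t)\in v\},\qquad \ell\otimes v=\{(\ell,t)\mid t\in v\}.
\]
By recursion on tokens, we say that distinct type tokens \emph{clash}, and that
$((k,e),t)$ and $((k,e'),t')$ clash if $e\asymp e'$ and $t,t'$ clash. There are no
other clashes. Sets of tokens are \emph{coherent}, $v\asymp v'$, if no token of $v$
clashes with one of $v'$. Points are coherent if they have the same class and
coherent sets of tokens, and tuples are compared componentwise.
A \emph{value} is a set $v$ of tokens with $v\asymp v$.
\end{definition}

Tokens have hereditary size at most $\kappa$, so they form a set. If $v\asymp v'$
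and $e\asymp e'$, then $v\cdot(k,e)\asymp v'\cdot(k,e')$. Let $\Omega$ be the least
set that contains $\code{\SN\times\{\emptyset\}}$ and is closed under
$t\mapsto(\ell,t)$ for all $\ell$. It is a value, and $\Omega\cdot\ell=\Omega$.
It will be the value of stuck terms. A pre-term is \emph{neutral} if it is headed
by neither $\alpha_k$ nor $\cofix$.

\begin{definition}[Candidates and Semantic Types]
A \emph{candidate} $R$ is a relation between $\SN$ and values, written
$M\Vdash_Rv$ and read ``$M$ realises $v$'', such that:
\begin{enumerate}
\item[(C1)] if $M\Vdash_Rv$ and $v'\supseteq v$ is a value, then $M\Vdash_Rv'$;
\item[(C2)] if $M\Vdash_Rv$ and $M\to M'$, then $M'\Vdash_Rv$;
\item[(C3)] a neutral $M$ realises $v$ if all its one-step reducts do, provided
that $M$ is not normal or $v\supseteq\Omega$.
\end{enumerate}
It is \emph{cored} if there is a function $c_R$ on $R$ with
$c_R(M,v)\subseteq v$ and $M\Vdash_Rc_R(M,v)$, such that $c_R(M,v)=c_R(M',v')$
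whenever $M\simeq M'$ and $v\asymp v'$. The \emph{core} $c_R(M,v)$ is then the
least subset of $v$ that $M$ realises. The \emph{base} of $R$ is the set of pairs
$(M,c_R(M,v))$; it determines $R$.

A \emph{semantic type} is a cored candidate with a small base. Inside tokens and
other sets it is always represented by its base. It has \emph{level $0$} if all
its cores are empty, and \emph{level $i\ge1$} if its base is in $H_i$.
\end{definition}

Levels are cumulative, and at level $0$ realisability does not depend on the
value. Let $\mathbf U_i$ relate every $M\in\SN$ to every value that contains
$\code R$ for some semantic type $R$ of level $i$. This is a candidate with cores
$\{\code R\}$. It is a semantic type of level $i+1$, since
$2^{\kappa_i}<\kappa_{i+1}$.

For $(N,a)$ in the base of a semantic type $R$, we say that $e=([N],a)$ belongs to
$|R|$ and write $N\Vdash e$. A \emph{semantic telescope} $\cD$ consists of semantic
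types $\cD_1,\cD_2(e_1),\dots,\cD_m(e_1,\dots,e_{m-1})$, where $e_j$ ranges over
$|\cD_j(e_1,\dots,e_{j-1})|$. We write $|\cD|$ for the set of these tuples $e$, and
read $\vec N\Vdash e$ componentwise. The definition of cores gives
\begin{equation}\label{eq:discrete}
e\asymp e'\iff e=e'\qquad\text{for }e,e'\in|\cD|.
\end{equation}
It also shows that $\vec N\Vdash e$ is preserved by reduction.

\begin{definition}[Descriptions]
A \emph{description} $\fp$ is a semantic type, or $X(d)$, or $\ff(d)$ with
$d\in|\cD|$. Here $\ff$ consists of the following data.
\begin{itemize}
\item A binder $\rho$, a variable $X$, a number of clauses, and a semantic
telescope $\cD$ with a marked initial part of parameters.
\item For each clause $k$ and parameter tuple $p$, a semantic telescope
$\cG_k(p)$ of a length $m=m_k$.
\item For each $\gamma\in|\cG_k(p)|$, a tuple $t_k(p,\gamma)\in|\cD|$ that begins
with $p$, and descriptions $\fp_{kl}(p,\gamma)$ for $l\le r=r_k$, in which $X$ is
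applied only to tuples of $|\cD|$. For $\rho=\nu$ we have $r=1$.
\end{itemize}
For $d\in|\cD|$ with parameter part $p$, put
$O_k(d)=\{\gamma\mid t_k(p,\gamma)=d\}$.
\end{definition}

\begin{definition}[Stages]
Let $\delta$ assign families of cored candidates to the free variables of $\fp$.
We define $\fp\langle\delta\rangle$ by recursion on $\fp$. A semantic type stands
for itself, and $X(d)\langle\delta\rangle=\delta(X)(d)$. Given $\ff$ and a family
$R$ over $|\cD|$, abbreviate
$Q_l=\fp_{kl}(p,\gamma)\langle\delta[X\mapsto R]\rangle$. Say that
$\alpha_k(L_1,\dots,L_{m+r})$ \emph{fits} $v$ at $d$ if for some $\gamma\in O_k(d)$
\[
L_1,\dots,L_m\Vdash\gamma,\qquad \val\gamma_j\subseteq v\cdot j\ \ (j\le m),\qquad
L_{m+l}\Vdash_{Q_l}v\cdot(m+l)\ \ (l\le r).
\]
Constructors with a wrong number or arity never fit. Let $\Phi(R)(d)$ relate
$M\in\SN$ to the value $v$ if
\begin{itemize}
\item[($\mu$)] every constructor reduct of $M$ fits $v$ at $d$;
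\item[($\bar\mu$)] every constructor reduct of $M$ fits some value at $d$;
\item[($\nu$)] $\xi_k(\vec L;M)\Vdash_{Q_1}v\cdot(k,\gamma)$ for all $k$,
$\gamma\in O_k(d)$ and $\vec L\Vdash\gamma$.
\end{itemize}
The \emph{stages} $R^\beta$ of $\ff$ satisfy $R^{\beta+1}=\Phi(R^\beta)$. In the
inductive cases, $R^0(d)$ relates the terms of $\SN$ without constructor reduct to
all values, and limit stages are unions. For $\nu$, $R^0(d)$ relates all of $\SN$
to all values, and limit stages are intersections. We put
$\ff(d)\langle\delta\rangle=R^\infty(d)$, the eventual stage.
\end{definition}

\begin{lemma}[Cores]\label{lem:cores}
All stages consist of cored candidates, and $\Phi$ is monotone in $\delta$ and $R$.
The stages increase in the inductive cases and decrease for $\nu$, so they reach a
fixed point $R^\infty$ of $\Phi$. If $\ff$ is closed and small, then its stages
consist of semantic types.
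\end{lemma}

A \emph{valuation} $\eta$ assigns to each term variable a pre-term and a set of
tokens, and $M\eta$ is the result of substituting these pre-terms. Valuations are
compared by $\asymp$ like points, and $\eta$ is \emph{coherent} if
$\eta\asymp\eta$. For a tuple $e$ of points, $\eta[\vec N{:}e]$ gives the variables
at hand the terms $N_j$ and the sets $\val e_j$. We write $\eta[e]$ when the choice
of the $N_j$ within their classes is irrelevant.

We now define sets of tokens $\sem M\eta$. Put $\pt M\eta=([M\eta],\sem M\eta)$,
and write $e_0\preceq(c,v)$ if $e_0$ is a point with class $c$ and
$\val e_0\subseteq v$. We say that $A$ \emph{denotes} the semantic type $R$ at
$\eta$ if $\code R\in\sem A\eta$. The following notions abbreviate conjunctions of
such statements.
\begin{itemize}
\item $\cD$ \emph{reads} a telescope at $\eta$ if the $j$th type denotes
$\cD_j(e)$ at $\eta[e]$, for all $j$ and $e$.
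\item A pre-term is read by the semantic types it denotes. Any other pre-type
$X(\vec N)$ or $F(\vec N)$ is read by $X(d)$, respectively by $\ff(d)$ with $\ff$
reading $F$, provided that $d\preceq\pt{\vec N}\eta$.
\item $\ff$ reads $F$ at $\eta$ if binders, variables and lengths agree, $\cD$
reads $\Xi\Delta$ at $\eta$, each $\cG_k(p)$ reads $\Gamma_k$ at $\eta[p]$, each
$t_k(p,\gamma)\preceq\pt{\tau_k}\eta[p,\gamma]$, and each $\fp_{kl}(p,\gamma)$ reads
$P_{kl}$ at $\eta[p,\gamma]$.
\end{itemize}

\begin{definition}[Interpretation]
The sets $\sem M\eta$ are the least ones, simultaneously for all $M$ and $\eta$,
that satisfy the following. In $\eta[h,d,e]$, the point $h$ and the tuples $d,e$
are assigned to $f,\vec a,\vec y_k$ and have the corresponding lengths.
\begin{enumerate}
\item[(I1)] $\sem x\eta$ contains the tokens of $\eta(x)$, and
$\code{\mathbf U_i}\in\sem{\U_i}\eta$.
\item[(I2)] $\sem{\alpha_k(\vec L)}\eta\supseteq j\otimes\sem{L_j}\eta$ for each $j$.
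\item[(I3)] $\sem{\xi_k(\vec L;M)}\eta\supseteq\sem M\eta\cdot(k,e)$ if
$e\preceq\pt{\vec L}\eta$.
\item[(I4)] $\sem{\cofix(G;\vec N)}\eta\supseteq(k,e)\otimes\sem{g_k}\eta[h,d,e]$ if
$h\preceq\pt{\cofix_G}\eta$ and $d\preceq\pt{\vec N}\eta$.
\item[(I5)] $\sem{\fix(G;\vec N;M)}\eta\supseteq\sem{g_k}\eta[h,d,e]$ if
$M\eta\simeq\alpha_k(\vec L)$, $h\preceq\pt{\fix_G}\eta$, $d\preceq\pt{\vec N}\eta$
and $e\preceq([L_j],\sem M\eta\cdot j)_j$.
\item[(I6)] $\sem{\fix(G;\vec N;M)}\eta\supseteq\Omega$ if $M\eta$ is convertible to
no constructor.
\item[(I7)] $\code{R^\infty(d)}\in\sem{F(\vec N)}\eta$ if a small $\ff$ with stages
$R^\beta$ reads $F$ at $\eta$, $d\in|\cD|$ and $d\preceq\pt{\vec N}\eta$.
\end{enumerate}
\end{definition}

All premises are positive in $\sem-$, so this is an inductive definition.
Clauses (I5) and (I6) select the branch from the class of the argument, and not
from its value. This is how a proof with an empty core can drive a computation.

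\begin{lemma}[Untyped Model]\label{lem:model}\leavevmode
\begin{enumerate}
\item[(a)] $\sem M\eta$ depends only on the classes and tokens of the free variables
of $M$, and it is monotone in the tokens. Each of its elements depends on at most
$\kappa$ tokens of $\eta$.
\item[(b)] $\sem{M[N/x]}\eta=\sem M\eta[x\mapsto(N\eta,\sem N\eta)]$.
\item[(c)] If $M\simeq M'$, then $\sem M\eta=\sem{M'}\eta$.
\item[(d)] If $\eta\asymp\eta'$, then $\sem M\eta\asymp\sem M\eta'$.
\end{enumerate}
At a coherent valuation, $\sem M\eta$ is therefore a value and $M$ denotes at most
one type. Readings are unique too, once the semantic telescopes of the free type
constructor variables are fixed.
\end{lemma}

The \emph{table} of a family $R$ of semantic types over $|\cD|$ is
\[
\tbl R=\bigcup_{d\in|\cD|}(1,d_1)\otimes\dots\otimes(1,d_m)\otimes\{\code{R(d)}\}.
\]
It is a value by~\eqref{eq:discrete}. A coherent $\eta$ is \emph{valid} for
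$\Gamma$ if two conditions hold. For each ordinary entry $x:A$, the type $A$
denotes some $R$ with $\eta(x)\in R$. For each entry $Z\lhd_jF$, we have
$\eta(Z)=(Z,\tbl R^\beta)$ for some stage of a small $\ff$ that reads $F$.

\begin{lemma}[Soundness]\label{lem:sound}
For the judgements in the fixed derivation and all $\eta$ valid for $\Gamma$:
\begin{enumerate}
\item[(a)] if $\Gamma\vdash M:A$, then $A$ denotes some $R$ at $\eta$, and
$M\eta\Vdash_R\sem M\eta$;
\item[(b)] if $\Gamma\vdash F:\U_j$, then a small $\ff$ reads $F$ at $\eta$, its
stages consist of types of level $j$, and all pre-terms in $F\eta$ are in $\SN$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Strong Normalisation]\label{thm:sn}
Let $\Gamma\vdash M:A$ have a derivation with tight instances at $n\ge0$ different
levels. If there are $n$ inaccessible cardinals, then $M\in\SN$.
\end{theorem}
\begin{proof}
Put $\eta(x)=(x,\Omega)$ for ordinary variables, and $\eta(Z)=(Z,\tbl R^0)$ for
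approximations. Going through $\Gamma$ from left to right, Lemma~\ref{lem:sound}
and (C3) show that $\eta$ is well defined and valid. By Lemma~\ref{lem:sound}(a),
$M=M\eta$ realises a value in some candidate. Hence $M\in\SN$.
\end{proof}

For $n=0$ there is no assumption. By Proposition~\ref{prop:bg}, this case contains
the theorem of~\cite{BG}, since any remaining parameters of a term can be
instantiated with fresh variables. It also covers the induction principle of
Example~\ref{ex:ind} for that calculus.

\begin{corollary}\label{cor:main}
Assume that for every $n$ there are $n$ inaccessible cardinals. Then:
\begin{enumerate}
\item[(a)] all well-typed terms of our calculus, and of CIC, are strongly
normalising;
\item[(b)] convertibility of well-typed terms of our calculus is decidable;
\item[(c)] a term $\vdash M:F(\vec N)$ reduces to a constructor of $F$ if $F$ is
inductive, and to a $\cofix$ if $F$ is coinductive. In particular, $\bot$ has no
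closed inhabitant.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is Theorem~\ref{thm:sn} with Proposition~\ref{prop:cic}, and (b) follows
by confluence. For (c) we may assume, by subject reduction, that $M$ is normal, and
we use induction on $M$. If $M$ were headed by $\fix$ or $\xi_k$, then the induction
hypothesis for its last argument and Lemma~\ref{lem:sub}(c) would make it a redex.
The same lemma excludes all other forms except the claimed one.
\end{proof}

\section{Conclusion}\label{sec:concl}

Dependent inductive and coinductive types remain strongly normalising in the
presence of induction, large elimination, cumulative universes and
impredicativity. Some questions remain open.

We do not know whether the inaccessible cardinals are necessary. They are used at
a single point, to bound a power set in the case (Close). Carneiro~\cite{Car} shows
that Lean's type theory with two predicative universes and excluded middle proves
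the consistency of ZF, by means of large elimination of accessibility. This does
not settle the case without axioms.

Our conversion has no $\eta$-rules, and our CIC has eliminators, so the result does
not verify the guard condition of any proof assistant. Terms of our calculus carry
no type annotations, and we claim decidability only for conversion. Finally, the
questions of~\cite{BG} on categorical soundness, and on a computational principle
that turns bisimulations into equalities, are not addressed here.

\appendix

\section{Meta Properties}\label{app:meta}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Either side of $P\le Q$ can be replaced by a convertible pre-type without changing
the height of the derivation. By confluence, a pre-type is convertible to at most
one of the forms $\U_i$, $F(\vec N)$ and $Z\,\vec N$, and the components of that
form are unique up to conversion.

(a) Given $P\le Q\le Q'$, we use induction on the sum of the heights. If either
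derivation ends in (S1), we are done. If the first ends in (S4) or the second in
(S5), apply the induction hypothesis to its premise. Otherwise the form of $Q$
forces both to end in (S2) or both in (S3), since no approximation is both inductive
and coinductive. The first case is clear, and in the second we apply the induction
hypothesis to the bodies. Stability follows by induction on derivations. When $Z$
is replaced, an instance of (S4) or (S5) for $Z$ becomes its own premise up to
conversion.

(b) Induction on the derivation gives $P[C]\le Q[C]$. Induction on $Q$, using (S3),
gives $Q[C]\le Q[C']$.

(c) Only (S1) and (S3) can apply. Either gives the stated conversions and
$P_{kl}\le P'_{kl}$. By (S3), $F(\vec L)\le F'(\vec L)$ for all $\vec L$, so (b)
applies. No clause can derive $\U_i\le F'(\vec N')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Weakening, substitution and conversion of contexts follow in this order by
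induction on derivations, using Lemma~\ref{lem:sub}(a). They act on the telescopes
in $\Theta$ as well. Locally bound approximations are chosen fresh, which preserves
their side condition. The rule for $\lambda$ needs only weakening and formation, so
$\lambda\vec x.F(\vec x)$ has the type declared for $Z$.

For families of the declared levels, use induction on the derivation for $P$.
An instance of (P-Var) becomes (P-Leaf). An instance of (P-Fix) whose subject turns
into a pre-term is replaced by (Close), (Ty) and (P-Leaf). For arbitrary families,
choose $l\ge1$ above all levels involved. First rederive the judgement with level
$l$ for $\Theta$ and for all $\mu$- and $\nu$-binders outside leaves; the
$\bar\mu$-binders stay at level $0$. The last claim follows by induction on
derivations, using substitution, and for (Coind-E) the claim just proved.
\end{proof}

\section{Strong Normalisation}\label{app:sn}

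\subsection{Cores}

\begin{proof}[Proof of Lemma~\ref{lem:cores}]
Write $R\sqsubseteq S$ if $R\subseteq S$ and $c_S$ extends $c_R$. We show by
induction on $\fp$ that $\fp\langle\delta\rangle$ is a cored candidate, and that
$\delta\mapsto\fp\langle\delta\rangle$ preserves both $\subseteq$ and
$\sqsubseteq$. Only $\fp=\ff(d)$ needs an argument. Let $R$ be a family of cored
candidates, so that the $Q_l$ are cored candidates.

\emph{$\Phi(R)(d)$ is a candidate.} (C1) and (C2) are immediate. In the inductive
cases, (C3) holds because a constructor reduct of a neutral term is a reduct of one
of its one-step reducts. For $\nu$, let $M$ and $v$ satisfy the premises of (C3).
We show $\xi_k(\vec L;M)\Vdash_{Q_1}v\cdot(k,\gamma)$ by induction on the reduction
lengths of $\vec L$. This term is neutral and is not a redex, so its one-step
reducts are covered by the assumption on $M$ and the induction hypothesis. If it
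is normal, then so is $M$, and $v\cdot(k,\gamma)\supseteq\Omega$. Now apply (C3)
for $Q_1$.

\emph{$\Phi(R)(d)$ is cored.} The core of $(M,v)$ is empty for $\bar\mu$, and also
for $\mu$ if $M$ has no constructor reduct. For $\mu$ and a reduct
$\alpha_k(\vec L)$ that fits $v$ by means of $\gamma$, it is
\begin{equation}\label{eq:coremu}
\bigcup_{j\le m}j\otimes\val\gamma_j\ \cup\
\bigcup_{l\le r}(m+l)\otimes c_{Q_l}\bigl(L_{m+l},v\cdot(m+l)\bigr).
\end{equation}
Indeed, let $(M',v')$ be in $\Phi(R)(d)$ with $M'\simeq M$ and $v'\asymp v$. By
confluence, $M'$ has constructor reducts, and each is some $\alpha_k(\vec L')$ with
$\vec L'\simeq\vec L$. Its witness is coherent with $\gamma$, hence equal to $\gamma$
by~\eqref{eq:discrete}. So the $Q_l$ are the same, and so are the cores in them.
Thus~\eqref{eq:coremu} is the same set for all these choices. It is contained in
$v$, and every constructor reduct of $M$ fits it. For $\nu$, the core is
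\begin{equation}\label{eq:corenu}
\bigcup_k\ \bigcup_{\gamma\in O_k(d)}(k,\gamma)\otimes
c_{Q_1}\bigl(\xi_k(\vec L;M),v\cdot(k,\gamma)\bigr),
\qquad\text{where }\vec L\Vdash\gamma.
\end{equation}
All realisers of $\gamma$ are convertible, so their choice is irrelevant, and the
three properties of cores are inherited from $Q_1$. The definition of $\Phi$ and
these formulas show that $\Phi$ preserves $\subseteq$ and $\sqsubseteq$ in
$(\delta,R)$.

\emph{The stages.} In all cases $R^0(d)$ is a candidate with empty cores. In the
inductive cases $R^0\sqsubseteq\Phi(R)$ for every $R$. The union of a nonempty
$\sqsubseteq$-chain of cored candidates is a cored candidate, and it is their least
upper bound for $\sqsubseteq$. For (C3) this uses that a term has finitely many
one-step reducts. By transfinite induction, the stages form a $\sqsubseteq$-chain.
For $\nu$, the stages decrease. A nonempty intersection of cored candidates is a
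cored candidate, whose core at $(M,v)$ is the union of the given cores. In both
cases, transfinite induction shows that each stage preserves $\subseteq$ and
$\sqsubseteq$ as a function of $\delta$. This completes the induction on $\fp$.

\emph{A bound on the cores.} Let $\ff$ be closed. We form a labelled graph. Its
terminal nodes are the occurrences of semantic types in $\ff$. Its other nodes are
the pairs $(\ff',d)$, where $\ff'$ is $\ff$ or occurs in it, and $d$ is a tuple of
the telescope of $\ff'$. Each description inside $\ff$ has a node; that of $X(d)$
is $(\ff',d)$ for the $\ff'$ that binds $X$. For each $k$ and $\gamma\in O_k(d)$, the
node $(\ff',d)$ has the following edges.
\begin{itemize}
\item For $\mu$: an edge labelled $j$ to the type of $\cG_k(p)$ that contains
$\gamma_j$, for $j\le m$, and an edge labelled $m+l$ to the node of
$\fp_{kl}(p,\gamma)$, for $l\le r$.
\item For $\nu$: an edge labelled $(k,\gamma)$ to the node of $\fp_{k1}(p,\gamma)$.
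\item For $\bar\mu$: none.
\end{itemize}
For a node $o$, let $T(o)$ be the union of the sets
$\ell_1\otimes\dots\otimes\ell_s\otimes a$, where $\ell_1,\dots,\ell_s$ labels a
finite path from $o$ to a terminal node and $a$ is a core of that node.

Suppose that the cores of each $\delta(X)(d)$ are subsets of $T$ at the node of
$X(d)$. Then the cores of $\fp\langle\delta\rangle$ are subsets of $T$ at the node
of $\fp$. This follows by induction on $\fp$, with a transfinite induction on
stages that uses~\eqref{eq:coremu}, \eqref{eq:corenu} and the cores at limits. In
particular,
\begin{equation}\label{eq:bound}
\text{the base of }R^\beta(d)\text{ is a subset of }\SN\times\mathcal P(T(\ff,d))
\text{ for every }\beta.
\end{equation}
If $\ff\in H_i$ with $i\ge1$, then the union of all $T(o)$ is in $H_i$, since paths
are finite. So these bases are in $H_{i+1}$.
\end{proof}

\subsection{The Untyped Model}

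\begin{proof}[Proof of Lemma~\ref{lem:model}]
We view (I1)--(I7) as rules for deriving $t\in\sem M\eta$. Each instance has at most
$\kappa$ premises, so a derivation has at most $\kappa$ nodes. Part (a) follows from
this and by induction on derivations.

(b) Both inclusions follow by induction on derivations. The case $M=x$ is
immediate. In all other cases the same clause applies on both sides, because the
terms in its premises, including $\fix_G$ and $\cofix_G$, are formed in a way that
commutes with substitution.

(c) Let $M$ be a redex, and let $H$ be $\fix_G$ or $\cofix_G$ as appropriate. By
(I2) and (I5), or by (I3) and (I4), $\sem M\eta$ is the union of the sets
$\sem{g_k}\eta[h,d,e]$ over all $h\preceq\pt H\eta$, $d\preceq\pt{\vec N}\eta$ and
$e\preceq\pt{\vec L}\eta$. By (a) and (b), this is the interpretation of the
contractum. Now let $M\to M'$ or $M'\to M$. We show by induction on derivations
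that $t\in\sem M\eta$ implies $t\in\sem{M'}\eta$. A step at the root has just been
treated. Otherwise the same clause applies to $M'$: all classes are unchanged, and
each term in a premise changes by at most one step.

(d) We show by induction on the derivation of $t\in\sem M\eta$ that $t$ clashes
with no $t'\in\sem M\eta'$, for any $\eta'\asymp\eta$. Note that
$N\eta\simeq N\eta'$ for all $N$. Clauses (I1) and (I2) are immediate. In (I3), the
induction hypothesis gives $e\asymp e'$ and shows that $((k,e),t)$ and $((k,e'),t')$
do not clash. So $t$ and $t'$ do not clash. In (I4), a clash requires the same $k$
and $e\asymp e'$. The induction hypothesis gives $h\asymp h'$ and $d\asymp d'$, and
then applies to $g_k$. For $\fix$, either both tokens come from (I6), and $\Omega$ is
a value, or both come from (I5). In the latter case confluence gives the same $k$
and the same classes $[L_j]$. The induction hypothesis gives $h\asymp h'$,
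$d\asymp d'$ and $e\asymp e'$, and then applies to $g_k$.

In (I7) we compare the two readings from the outside in. Corresponding semantic
types are equal, since their tokens do not clash. Corresponding tuples are coherent
and lie in the same semantic telescope, so they are equal by~\eqref{eq:discrete}.
Also by~\eqref{eq:discrete}, extending $\eta$ and $\eta'$ by the same tuple keeps
them coherent with each other. Hence $\ff=\ff'$, $d=d'$ and $t=t'$. The same
comparison proves uniqueness of readings.
\end{proof}

We will often use the following consequence of (a) and (b):
\begin{equation}\label{eq:inst}
\text{if $B$ denotes $S$ at $\eta[e]$ and $e\preceq\pt{\vec N}\eta$, then
$B[\vec N]$ denotes $S$ at $\eta$.}
\end{equation}
Moreover, if $Z$ has the value $\tbl R$, then (I3) gives
\begin{equation}\label{eq:table}
\sem{Z\,\vec N}\eta=\{\code{R(d)}\mid d\in|\cD|,\ d\preceq\pt{\vec N}\eta\}.
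\end{equation}

\subsection{Soundness}

From now on all valuations are coherent.

\begin{lemma}[Expansion]\label{lem:exp}
Let $R$ be a candidate. Let $E[M]$ be $\fix(G;\vec N;M)$ or $\xi_k(\vec L;M)$, with
all immediate subterms in $\SN$. Call a reduct $M'$ of $M$ \emph{ready} if $E[M']$
is a redex.
\begin{enumerate}
\item[(a)] If there is a ready reduct, and the contractum of $E[M']$ realises $v$ for
every ready $M'$, then $E[M]\Vdash_Rv$.
\item[(b)] If there is no ready reduct, then $E[M]\Vdash_R\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use (C3) and induction on the sum of the maximal reduction lengths of the
immediate subterms. A step in a subterm preserves the hypotheses. For (a), a ready
reduct still exists by confluence, and the new contracta are reducts of old ones,
so (C2) applies. A step at the root occurs only in (a) and is covered by the
hypothesis. Finally, in (a) the term $E[M]$ is not normal.
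\end{proof}

\begin{lemma}[Functions]\label{lem:fun}
Let $\Pi\Sigma.B$ denote $S$ at $\eta$, and let $\vec z$ be the variables of
$\Sigma$. Then some $\cE$ reads $\Sigma$ at $\eta$, and $B$ denotes some $S_e$ at
$\eta[e]$ for each $e\in|\cE|$. Moreover:
\begin{enumerate}
\item[(a)] if $x$ is a variable, $v$ is a value, and
$x\,\vec N\Vdash_{S_e}v\cdot(1,e_1)\cdots(1,e_m)$ whenever $\vec N\Vdash e$, then
$x\Vdash_Sv$;
\item[(b)] if $M\theta\Vdash_{S_e}\sem M\theta$ for all $\theta=\eta[\vec N{:}e]$
with $\vec N\Vdash e$, then $(\lambda\vec z.M)\eta\Vdash_S\sem{\lambda\vec z.M}\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma=(z:A)$. Then $S$ comes from (I7) with a constant operator $\Phi$. So
$L\Vdash_Sv$ holds exactly if $L\in\SN$ and $L\,N\Vdash_{S_e}v\cdot(1,e)$ for all
$N\Vdash e$. Iterating this gives the first claim and (a). For (b) it suffices to
treat one variable. A fresh variable realises $\Omega$, hence some point $e$, and
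this shows $(\lambda z.M)\eta\in\SN$. By (I4),
$\sem{\lambda z.M}\eta\cdot(1,e)\supseteq\sem M\eta[e]$. Now use (C1), (C2) and
Lemma~\ref{lem:exp}(a).
\end{proof}

\begin{lemma}[Unfolding]\label{lem:unfold}
Let a small closed $\ff$ read $F$ at $\eta$, and let $R$ be one of its stages. Let
$C$ be a family such that $C(\vec x)$ denotes $R(d)$ at $\eta[d]$ for all
$d\in|\cD|$. Then $P_{kl}[C]$ denotes $\fp_{kl}(p,\gamma)\langle X\mapsto R\rangle$
at $\eta[p,\gamma]$.
\end{lemma}
\begin{proof}
Let $P$ be a pre-type inside $P_{kl}$, read by $\fp$ at an extension of $\eta$.
By induction on $P$ we construct a reading of $P[C]$ that yields the same candidate
as $\fp$ with $X\mapsto R$, for every assignment to the other variables. Nothing
changes if $X$ is not free in $P$. If $X(d)$ reads $X(\vec N)$, then $C(\vec N)$
denotes $R(d)$ by~\eqref{eq:inst}. For a fixed point, replace the readings of its
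bodies. If it has become a pre-term, use (I7) to pass to the semantic type it
denotes. All new semantic types have their cores inside the sets $T(o)$ of $\ff$,
so the descriptions remain small.
\end{proof}

The lemma applies to $C=F$ and $R=R^\infty$ by (I7). It applies to $C=Z$, if $Z$
has the value $\tbl R$, by~\eqref{eq:table}.

\begin{lemma}[Inclusion]\label{lem:incl}
Let $\eta$ satisfy the condition of validity for the approximations in $\Gamma$.
Let $\fp$ and $\mathfrak q$ read $P$ and $Q$ at $\eta$, with the same semantic
telescopes for the free type constructor variables. If $P\le Q$, then
$\fp\langle\delta\rangle\subseteq\mathfrak q\langle\delta\rangle$ for all $\delta$.
\end{lemma}
\begin{proof}
We use induction on $P\le Q$. By confluence and Lemma~\ref{lem:model}(c),
convertible pre-types have the same readings. So we may assume that $P$ and $Q$
literally have the forms in the last clause. (S1) follows from uniqueness of
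readings, and (S2) from $\mathbf U_i\subseteq\mathbf U_j$. In (S3), both candidates
come from readings of $F$ and $F'$, directly or through (I7). By uniqueness these
agree outside the bodies. The induction hypothesis gives $\Phi(R)\subseteq\Phi'(R)$
for all $R$, and hence inclusion at every stage. In (S4) and (S5), $Z\,\vec N$
denotes some $R^\beta(d)$ with $d\preceq\pt{\vec N}\eta$, by~\eqref{eq:table}. Then
$F(\vec N)$ denotes $R^\infty(d)$. Combine the induction hypothesis with
$R^\beta\subseteq R^\infty$ in (S4), and with $R^\infty\subseteq R^\beta$ in (S5).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
We use induction on derivations. A derivation contains derivations for all entries
of its context, so the induction hypothesis applies to these too. Thus a valid
valuation can be extended along any telescope that occurs in a premise, either by
realisers of a tuple of its reading, or by pairs $(x,\Omega)$ with $x$ fresh.
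The second choice, with $\tbl R^0$ for an approximation, shows that the components
of $F\eta$ and the branches of $G\eta$ are in $\SN$. We use this without further
mention.

Suppose that $\Gamma\vdash\vec N:\Sigma$ is a premise and $\cE$ reads $\Sigma$ at
$\eta$. Taking cores from left to right and using~\eqref{eq:inst}, we find
$e\in|\cE|$ with $\vec N\eta\Vdash e$ and $e\preceq\pt{\vec N}\eta$. We call $e$ the
\emph{tuple of} $\vec N$.

\medskip\noindent\emph{(Close).}
Above this rule there are instances of (FP) and of the (P) rules, whose other
premises are ordinary judgements. Go through $F$ from the outside in. The induction
hypothesis gives semantic types for telescope entries and leaves, and we take the
tuples of the $\tau_k$ and of all argument lists. This yields an $\ff$ that reads
$F$. If $l\ge1$ bounds the levels in the derivation, then $\ff\in H_l$, since
$\kappa_l$ is regular.

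In the graph of $\ff$, give each non-terminal node the level of its instance of
(FP). By the side conditions of the rules, an edge from a node of level $i$ leads
to a node of level at most $i$, or to a semantic type of level $i$. We claim that
$T(o)=\emptyset$ if $o$ has level $0$, and $T(o)\in H_i$ if $o$ has level $i\ge1$.
At level $0$, all reachable terminal nodes have empty cores. For $i\ge1$ we use
induction on $i$. The types in the telescopes $\cG_k(p)$ of a node of level $i$ are
in $H_i$. So the node has fewer than $\kappa_i$ edges, with labels in $H_i$. Since
$\kappa_i$ is regular and uncountable, fewer than $\kappa_i$ finite paths lead from
$o$ to a first node $o'$ that is terminal or of lower level. Each such $T(o')$ is in
$H_i$, and the claim follows by regularity.

Let $F$ be formed at level $i$. By~\eqref{eq:bound}, its stages have level $0$ if
$i=0$. If $i\ge1$, they have level $i+1$, and they have level $i$ when $\kappa_i$ is
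inaccessible. The latter is the case if the instance is tight. Hence they have
level $j$.

\medskip\noindent\emph{(Ty), (Sort), (Var), (Sub).}
For (Ty), apply (I7) to the tuple of $\vec N$. (Sort) holds because $\mathbf U_i$ has
level $i+1$. For an ordinary variable, (Var) is validity of $\eta$. For
$Z\lhd_jF$ it follows from Lemma~\ref{lem:fun}(a), since the stages have level $j$.
(Sub) is Lemma~\ref{lem:incl}.

In the remaining cases, $\ff$ is the reading of $F$ and $R^\beta$ are its stages.

\medskip\noindent\emph{(Ind-I).}
Let $(p,\gamma)$ be the tuple of the arguments for $\Xi,\Gamma_k$, and put
$d=t_k(p,\gamma)$. The type in the conclusion denotes $R^\infty(d)$, by (I7)
and~\eqref{eq:inst}. By Lemma~\ref{lem:unfold} and~\eqref{eq:inst}, the other
arguments realise their interpretations in the types $Q_l$ formed with $R^\infty$.
Hence $\alpha_k(\vec L)\eta$ and all its reducts fit $\sem{\alpha_k(\vec L)}\eta$
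at $d$. Now use $\Phi(R^\infty)=R^\infty$.

\medskip\noindent\emph{(Coind-E).}
With $p,\gamma,d$ as before, $M\eta$ realises $\sem M\eta$ in $\Phi(R^\infty)(d)$.
So $\xi_k(\vec L;M)\eta$ realises $\sem M\eta\cdot(k,\gamma)$ in $Q_1$, and this
value is contained in $\sem{\xi_k(\vec L;M)}\eta$ by (I3). The type in the conclusion
denotes $Q_1$, by Lemma~\ref{lem:unfold} and~\eqref{eq:inst}.

\medskip\noindent\emph{(Ind-E).}
Put $E=\fix(G;\vec x;z)$. For $\vec N\Vdash d$ and $(M,v)\in R^\infty(d)$, let
$\theta=\eta[\vec N{:}d][z\mapsto(M,v)]$. By the induction hypothesis, $C$ denotes a
type $S$ at $\theta$, which has level $0$ if $\rho=\bar\mu$. We prove by induction
on $\beta$:
\[
\text{if }(M,v)\in R^\beta(d),\text{ then }E\theta\Vdash_S\sem E\theta .
\]
For $R^\beta=R^\infty$ and the tuple of the actual arguments, this gives the
conclusion of the rule, by Lemma~\ref{lem:model}(a,b).

We may assume that $v$ is a core of $R^\beta(d)$, because enlarging $v$ leaves $S$
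unchanged and enlarges $\sem E\theta$. If $M$ has no constructor reduct, then by
confluence it is convertible to no constructor, and the claim follows from
Lemma~\ref{lem:exp}(b) and (I6). This covers $\beta=0$. Limit stages are unions.

So assume the claim for $\beta$, let $(M,v)\in\Phi(R^\beta)(d)$, and suppose that $M$
has a constructor reduct. Put
\[
\eta'=\eta[Z\mapsto(Z,\tbl R^\beta),\ f\mapsto(\fix_G\,\eta,\sem{\fix_G}\eta)].
\]
This valuation is valid, by the claim for $\beta$, equation~\eqref{eq:table} and
Lemma~\ref{lem:fun}(b). Let $\alpha_k(\vec L)$ be any constructor reduct of $M$. It
fits a value $v'$ by means of some $\gamma\in O_k(d)$, where $v'=v$ if $\rho=\mu$.
Extend $\eta'$ to $\eta''$ by treating $\vec p$ as $\theta$ does, and by sending the
$j$th variable of $\vec w\vec u$ to $(L_j,v'\cdot j)$. By Lemma~\ref{lem:unfold} and
monotonicity, $\eta''$ is valid for the context of $g_k$.

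We have $d\preceq\pt{\tau_k}\eta''$. We also have
$([M],v)\preceq\pt{\alpha_k(\vec w,\vec u)}\eta''$, because $v$ is of the
form~\eqref{eq:coremu} for $\mu$ and is empty for $\bar\mu$. So the type of $g_k$
denotes $S$ at $\eta''$, and the induction hypothesis for $g_k$ gives
$g_k\eta''\Vdash_S\sem{g_k}\eta''$. Since neither $Z$ nor a variable of $\Delta$ is
free in $g_k$, the term $g_k\eta''$ is the contractum of
$\fix(G\eta;\vec N;\alpha_k(\vec L))$. For $\mu$, clause (I5) and
Lemma~\ref{lem:model}(a) give $\sem{g_k}\eta''\subseteq\sem E\theta$. For $\bar\mu$,
realisability in $S$ does not depend on the value. In both cases the contractum
realises $\sem E\theta$, and Lemma~\ref{lem:exp}(a) proves the claim for $\beta+1$.

\medskip\noindent\emph{(Coind-I).}
Let $\cE$ read $\Xi\Delta\Sigma$ at $\eta$, and put $E=\cofix(G;\vec x,\vec z)$.
For $e\in|\cE|$ and $\vec N\Vdash e$, let $\theta=\eta[\vec N{:}e]$, and let
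$d\in|\cD|$ be the initial part of $e$. We prove by induction on $\beta$ that
\[
E\theta\Vdash_{R^\beta(d)}\sem E\theta\qquad\text{for all such }\theta.
\]
As before, this suffices. For $\beta=0$ we need $E\theta\in\SN$, which holds because
its immediate subterms are in $\SN$ and no contraction has head $\cofix$. Limit
stages are intersections.

Assume the claim for $\beta$. By~\eqref{eq:table} and Lemma~\ref{lem:fun}(b), the
valuation
\[
\eta'=\eta[Z\mapsto(Z,\tbl R^\beta),\ f\mapsto(\cofix_G\,\eta,\sem{\cofix_G}\eta)]
\]
is valid. Let $\gamma\in O_k(d)$ and $\vec L\Vdash\gamma$. Extend
$\eta'[\vec L{:}\gamma]$ to $\eta''$ by treating $\vec p$ and $\vec z$ as $\theta$
does. Since $d\preceq\pt{\tau_k}\eta''$, it follows from~\eqref{eq:inst} that
$\eta''$ is valid for the context of $g_k$. By Lemma~\ref{lem:unfold}, $P_k[Z]$
denotes there the type $Q_1$ formed with $R^\beta$. The induction hypothesis for
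$g_k$, clause (I4) and Lemma~\ref{lem:model}(a) give
\[
g_k\eta''\Vdash_{Q_1}\sem{g_k}\eta''\qquad\text{and}\qquad
\sem{g_k}\eta''\subseteq\sem E\theta\cdot(k,\gamma).
\]
The term $g_k\eta''$ is the contractum of $\xi_k(\vec L;E\theta)$. By (C1), (C2) and
Lemma~\ref{lem:exp}(a), this redex realises $\sem E\theta\cdot(k,\gamma)$ in $Q_1$.
Hence $E\theta$ realises $\sem E\theta$ in $\Phi(R^\beta)(d)$, which is the claim for
$\beta+1$.
\end{proof}

\end{document}
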